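\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\coker}{coker}
\newcommand{\udim}{\underline{\dim}\,}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Rigid ground states of line defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider an arbitrary Jacobi-finite quiver with potential. Each object of its cluster category has a spectrum of framed BPS states, given by the cohomology of quiver Grassmannians. We prove that, for a suitable multiple of the object, this spectrum contains a ground state whose charge is that of a rigid object. The index of this state is nonzero, and for a nondegenerate potential it is the same in every cluster. As an application, we determine when some product of given line defects has a framed BPS state of charge zero: the only obstructions come from rigid objects.
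\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Canonical bases and framed BPS states}

Fock and Goncharov attached a regular function on a cluster variety to every integral lamination on a marked surface~\cite{FG}. Gaiotto, Moore, and Neitzke interpreted these functions as line defects, and their Laurent coefficients as indices of framed BPS states~\cite{GMN}. In~\cite{Allegretti}, Allegretti described the spaces of states in terms of quiver Grassmannians, building on a proposal of C\'ordova and Neitzke~\cite{CN}. He also asked how this picture extends to the canonical bases of general cluster varieties~\cite{GHKK}.

On a surface, line defects are controlled by topology. Resolving crossings reduces any product to a sum of laminations. Arcs correspond to rigid objects of the cluster category, while the square of a loop contains the identity. A general quiver offers no curves to resolve, and its objects come in wild families.

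In this paper, we show that one consequence of the surface picture holds for every Jacobi-finite quiver with potential. Any object, however wild, has a multiple that contains a rigid object in the sense of Theorem~\ref{thm:main}. This rigid object is found by solving a finite zero-sum game.

\subsection{The main construction}

Let $(Q,W)$ be a quiver with potential whose Jacobian algebra $J$ is finite-dimensional. Let $\Gamma$ be the lattice of dimension vectors. It carries the skew form $\langle\be_i,\be_j\rangle=\varepsilon_{ij}$ given by the signed adjacency matrix of~$Q$.

We describe an object of the cluster category by a \emph{presentation} $P$, that is, a map between finitely generated projective $J$-modules. It has a weight $\bg_P\in\Gamma^*$, a cokernel $C_P$, and a second module $M_P$ defined in Section~\ref{sec:presentations}. The framed BPS indices of $P$ are the Euler characteristics of the quiver Grassmannians $\Gr_\bd(M_P)$. We put
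\[
E(P,R)=\dim\Hom(C_R,M_P),
\]
and call $U$ \emph{rigid} if $E(U,U)=0$. The zero presentation is rigid.

Write $\Delta(M)\subset\Gamma_{\mathbb R}$ for the convex hull of the dimension vectors of submodules of~$M$. In the cluster character of $P$, the term indexed by $\bd$ has exponent
\[
p(\bd)=\bg_P+\langle\bd,\cdot\rangle .
\]
This exponent is itself a linear function on $\Gamma_{\mathbb R}$, so the following makes sense.

\begin{definition}
A point $\bd\in\Delta(M_P)$ is a \emph{ground state} of $P$ if the function $p(\bd)$ attains its maximum over $\Delta(M_P)$ at $\bd$. It is \emph{maximal} if no other ground state is at least as large in every coordinate.
\end{definition}

\begin{theorem}
\label{thm:main}
Every presentation $P$ has a rational maximal ground state. If $\bd$ is one, then for infinitely many integers $k\geq1$ there is a rigid presentation $U$ with the following properties:
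\begin{enumerate}
\item $\bg_U=k\,p(\bd)$.
\item $E(U,R)+k\,\bg_R(\bd)\leq k\,E(P,R)$ for every presentation $R$.
\item $k\bd\in\Gamma$ and $\chi(\Gr_{k\bd}(M_P^{\oplus k}))\neq0$.
\end{enumerate}
If $U$ and $U'$ arise in this way from two ground states of $P$, then $U\oplus U'$ is rigid.
\end{theorem}

No genericity is assumed of $P$, and no tameness of $J$. The last assertion shows that $P$ determines a canonical collection of compatible rigid objects, the analog of a partial triangulation.

Framed BPS indices usually jump under mutation. The index of a ground state does not.

\begin{theorem}
\label{thm:wall}
Suppose $W$ is nondegenerate. Let $\bd\in\Gamma$ be a ground state of $P$ with $\chi(\Gr_\bd(M_P))\neq0$, and let $P'$ be obtained from $P$ by a sequence of mutations. Then $P'$ has a ground state $\bd'$ such that
\[
\chi(\Gr_{\bd'}(M_{P'}))=\chi(\Gr_\bd(M_P)).
\]
The weight $p(\bd')$ is obtained from $p(\bd)$ by the tropical mutation rule~\eqref{eqn:tropical}.
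\end{theorem}

A rigid presentation is \emph{reachable} if tropical mutations can make its weight nonnegative; these are the presentations that categorify cluster monomials. When $U$ is reachable, the two theorems say that the $k$th power of the character of $P$, expanded in a cluster containing $U$, involves the cluster monomial of~$U$.

\subsection{Formulation in terms of line defects}

By a \emph{line defect} we mean a pair $\ell=(P,\bh)$ with $\bh\in\Gamma$ and $\bg_P=\langle\bh,\cdot\rangle$. The vector $\bh$ plays the role of the core charge in~\cite{Allegretti,CN}. We associate to $\ell$ the Laurent polynomial
\[
\mathbb{I}(\ell)=\sum_{\bd}\chi(\Gr_\bd(M_P))\,X_{\bh+\bd}
\]
in the cluster Poisson coordinates. For a line defect, a ground state is a charge $\gamma=\bh+\bd$ in the Newton polytope such that $\langle\gamma,\gamma'\rangle\leq0$ for all charges $\gamma'$ occurring in $\mathbb{I}(\ell)$.

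The most basic question about a product of line defects is whether it has a state of charge zero. Up to multiples, rigid objects answer it completely.

\begin{theorem}
\label{thm:neutral}
Let $\ell_1,\dots,\ell_r$ be line defects. Exactly one of the following holds:
\begin{enumerate}
\item Some product $\mathbb{I}(\ell_1)^{a_1}\cdots\mathbb{I}(\ell_r)^{a_r}$, with the $a_i\geq0$ not all zero, has nonzero constant term.
\item There is a rigid presentation $U$ such that $\bg_U(\gamma)<0$ for every charge $\gamma$ occurring in any of the $\mathbb{I}(\ell_i)$.
\end{enumerate}
If $r=1$, then $U$ can be chosen indecomposable.
\end{theorem}

Convexity alone would give some separating weight. The point is that it can be chosen rigid, although rigid weights may miss open subsets of~$\Gamma^*_{\mathbb R}$. The analogous statement for nonzero charges is false (Section~\ref{sec:example}).

\begin{corollary}
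\label{cor:divisible}
Suppose $W$ is nondegenerate and every rigid presentation is reachable. For any line defect $\ell$, either some positive power of $\mathbb{I}(\ell)$ has nonzero constant term, or there is a cluster with a coordinate that has negative exponent in every term of~$\mathbb{I}(\ell)$.
\end{corollary}

The hypothesis holds, for example, throughout the mutation class of an acyclic quiver~\cite{BMRRT}.

\subsection{Relation to earlier work}

The closest precedent for Theorem~\ref{thm:main} is Leclerc's imaginary vector~\cite{Leclerc}. Its square contains an additional basis element, which corresponds to a rigid module over a preprojective algebra~\cite{GS}. Our theorem says that, for cluster characters and sufficiently high powers, a rigid term always appears. A geometric analog is the exceptional bundle that Coskun, Huizenga, and Woolf attach to a moduli space of sheaves on the plane~\cite{CHW}.

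We use the language of presentations developed by Derksen and Fei~\cite{DF}. The polytopes $\Delta(M)$ were studied by Baumann, Kamnitzer, and Tingley~\cite{BKT} and by Fei~\cite{Fei}, whose asymptotic formula for Hom spaces is an essential input. Property~2 is related to the dominance order used by Qin~\cite{Qin}. The function $\lambda_\ell$ in Section~\ref{sec:neutral} is a form of Cao's tropical invariant~\cite{Cao,CFM}. Producing a canonical decomposition by maximizing over a polytope is an idea familiar from Bauer's proof of the Zariski decomposition~\cite{Bauer}.

\subsection{Further directions}

Our results fall short of the general problem posed in~\cite{Allegretti}. They concern cluster characters, and so apply to cluster monomials, the generic basis~\cite{Plamondon}, and their products. We do not construct spaces of states for arbitrary theta functions.

We also do not prove that $U$ is reachable. This is expected whenever $Q$ has a reddening sequence and $W$ is nondegenerate; see~\cite{Sakamoto} for recent work on the monoidal form of the question. It would make Corollary~\ref{cor:divisible} unconditional for these quivers.

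\subsection{Structure of the paper}

Section~\ref{sec:representations} collects the results that we quote. In Section~\ref{sec:ground}, we prove Theorem~\ref{thm:main} and work out an example. Theorem~\ref{thm:neutral} is proved in Section~\ref{sec:neutral}. Theorem~\ref{thm:wall} and Corollary~\ref{cor:divisible} are proved in Section~\ref{sec:wall}.

\section{Representations of quivers}
\label{sec:representations}

\subsection{The Jacobian algebra}

Throughout, $Q$ is a finite quiver without loops or 2-cycles, and $J=J(Q,W)$ is finite-dimensional over~$\mathbb{C}$. Modules are finite-dimensional and are regarded as representations of~$Q$. We write $\hom$ and $\ext^1$ for the dimensions of $\Hom_J$ and $\Ext^1_J$, and $D$ for the linear dual. For $w\in\Gamma^*$, we abbreviate $w(\udim L)$ to $w(L)$.

The potential enters Sections~\ref{sec:ground} and~\ref{sec:neutral} only through the following formula.

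\begin{proposition}[\cite{Amiot,Palu}]
For all modules $L$ and $N$, we have
\begin{equation}
\label{eqn:euler}
\langle\udim N,\udim L\rangle=\hom(L,N)-\ext^1(L,N)+\ext^1(N,L)-\hom(N,L).
\end{equation}
\end{proposition}

\subsection{Presentations}
\label{sec:presentations}

Let $\nu=D\Hom_J(-,J)$ be the Nakayama functor.

\begin{definition}
For a presentation $P=(P^{-1}\to P^0)$, we set
\[
C_P=\coker(P^{-1}\to P^0),\qquad M_P=\ker(\nu P^{-1}\to\nu P^0).
\]
The \emph{weight} of $P$ is given by $\bg_P(L)=\hom(P^0,L)-\hom(P^{-1},L)$.
\end{definition}

Presentations up to homotopy equivalence correspond to isomorphism classes of objects in the cluster category, and rigid presentations correspond to rigid objects~\cite{AIR,Plamondon}.

Since $\Hom(L,\nu P^i)\cong D\Hom(P^i,L)$, every module $L$ gives an exact sequence
\[
0\to\Hom(L,M_P)\to\Hom(L,\nu P^{-1})\to\Hom(L,\nu P^0)\to D\Hom(C_P,L)\to0 .
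\]
Counting dimensions, we get
\begin{equation}
\label{eqn:weight}
\bg_P(L)=\hom(C_P,L)-\hom(L,M_P).
\end{equation}
The module $\nu P^{-1}$ is injective. Thus $\Ext^1(L,M_P)$ is the cokernel of the map from $\Hom(L,\nu P^{-1})$ to the subspace $\Hom(L,\nu P^{-1}/M_P)$ of $\Hom(L,\nu P^0)$. It follows that
\begin{equation}
\label{eqn:ext}
\ext^1(L,M_P)\leq\hom(C_P,L).
\end{equation}

\subsection{Quiver Grassmannians and their polytopes}

For a module $M$, put
\[
F_M=\sum_\bd\chi(\Gr_\bd(M))X_\bd,\qquad f_M(w)=\max_{N\subseteq M}w(N).
\]
Thus $f_M$ is the support function of $\Delta(M)$. We have $F_{M\oplus M'}=F_MF_{M'}$ by~\cite[Proposition~3.2]{DWZ}.

\begin{lemma}
\label{lem:polytope}
The Newton polytope of $F_M$ is $\Delta(M)$. Consequently $\Delta(M\oplus M')=\Delta(M)+\Delta(M')$. If $\bd\in\Delta(M)$ is rational, then $k\bd$ is the dimension vector of a submodule of $M^{\oplus k}$ for some $k\geq1$.
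\end{lemma}

\begin{proof}
Suppose that $\udim N=\udim N'$ is a vertex. It is the midpoint of $\udim(N\cap N')$ and $\udim(N+N')$, so $N=N'$. Hence every vertex has coefficient~1 in $F_M$, which proves the first two claims. For the last, write $\bd=\frac1k\sum_{i=1}^k\udim N_i$ and take $\bigoplus_iN_i$.
\end{proof}

Let $R$ be a presentation and $Y$ a module. For $N\subseteq Y$, equation~\eqref{eqn:weight} gives $\bg_R(N)\leq\hom(C_R,N)\leq\hom(C_R,Y)$. Therefore
\begin{equation}
\label{eqn:lower}
f_Y(\bg_R)\leq\hom(C_R,Y).
\end{equation}

\begin{definition}
We say that $R$ is \emph{sharp} on $Y$ if equality holds in~\eqref{eqn:lower}. By~\eqref{eqn:weight}, this is equivalent to
\begin{equation}
\label{eqn:sharp}
\hom(Y,M_R)=f_Y(\bg_R)-\bg_R(Y).
\end{equation}
\end{definition}

\begin{lemma}
\label{lem:rigidsharp}
A rigid presentation $U$ is sharp on every module $Y$.
\end{lemma}

\begin{proof}
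Let $N$ be the sum of the images of all maps $C_U\to Y$. It is a quotient of a sum of copies of $C_U$, so $\Hom(N,M_U)=0$. Hence $\bg_U(N)=\hom(C_U,N)=\hom(C_U,Y)$.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.6]{Fei}}]
\label{thm:Fei}
Given $w\in\Gamma^*$ and finitely many modules, there exist an integer $a\geq1$ and a presentation of weight $aw$ that is sharp on each of them.
\end{theorem}

The cited theorem treats a single module. We apply it to the direct sum of the given modules; both sides of~\eqref{eqn:lower} are additive, so equality for the sum gives equality for each summand.

\begin{theorem}[\cite{DK}]
\label{thm:DK}
If the Newton polytope of a complex Laurent polynomial contains the origin, then some positive power of the polynomial has nonzero constant term.
\end{theorem}

\section{Ground states}
\label{sec:ground}

Fix a presentation $P$ and write $M=M_P$.

\subsection{A symmetric game}

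For $\bd,\bd'\in\Gamma_{\mathbb R}$, define
\[
\phi(\bd,\bd')=p(\bd)(\bd'-\bd)=\bg_P(\bd'-\bd)+\langle\bd,\bd'\rangle .
\]
This function is skew-symmetric and affine in each variable. A point $\bd\in\Delta(M)$ is a ground state exactly when $\phi(\bd,\bd')\leq0$ for every vertex $\bd'$ of $\Delta(M)$.

\begin{lemma}
\label{lem:game}
The ground states of $P$ form a nonempty rational polytope. In particular, there is a rational maximal ground state.
\end{lemma}

\begin{proof}
The conditions above are finitely many rational linear inequalities in $\bd$. By von Neumann's minimax theorem and skew-symmetry,
\[
\min_\bd\max_{\bd'}\phi(\bd,\bd')=\max_{\bd'}\min_\bd\phi(\bd,\bd')=-\min_{\bd'}\max_\bd\phi(\bd',\bd),
\]
where both variables range over $\Delta(M)$. The left hand side is therefore zero, so a ground state exists. A vertex of the polytope of ground states that maximizes $\sum_id_i$ is rational and maximal.
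\end{proof}

Replacing $P$ by $P^{\oplus k}$ multiplies $\bg_P$, $\Delta(M)$, and the set of ground states by~$k$. By Lemma~\ref{lem:polytope}, we can thus arrange that a given rational ground state is the dimension vector of a submodule.

\subsection{The basic inequality}

\begin{lemma}
\label{lem:basic}
Let $N\subseteq M$ be any submodule and put $p=p(\udim N)$. For every module $L$,
\[
p(L)\geq-\hom(N,L)-\hom(L,M/N).
\]
\end{lemma}

\begin{proof}
Consider the exact sequence
\[
0\to\Hom(L,N)\to\Hom(L,M)\to\Hom(L,M/N)\to\Ext^1(L,N)\to\Ext^1(L,M).
\]
Together with~\eqref{eqn:ext}, it gives
\[
\hom(L,N)-\hom(L,M)-\ext^1(L,N)\geq-\hom(L,M/N)-\hom(C_P,L).
\]
By~\eqref{eqn:weight} and~\eqref{eqn:euler}, we conclude that
\begin{align*}
p(L)&=\hom(C_P,L)-\hom(L,M)+\hom(L,N)-\ext^1(L,N)+\ext^1(N,L)-\hom(N,L)\\
&\geq\ext^1(N,L)-\hom(N,L)-\hom(L,M/N).\qedhere
\end{align*}
\end{proof}

\begin{lemma}
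\label{lem:compare}
Suppose that $\udim N$ is a ground state and put $p=p(\udim N)$. If $U$ has weight $ap$ with $a\geq1$ and is sharp on $Y$, then
\[
\hom(Y,M_U)\leq a\hom(Y,M/N).
\]
\end{lemma}

\begin{proof}
Among the submodules of $Y$ that maximize $p$, let $Y'$ be one of largest dimension. Put $L=Y/Y'$. Then $p$ is negative on every nonzero submodule of $L$, and $\hom(Y,M_U)=-a\,p(L)$ by~\eqref{eqn:sharp}.

Since $N$ maximizes $p$ among the submodules of $M$, the function $p$ is nonnegative on every quotient of $N$. Hence $\Hom(N,L)=0$. Lemma~\ref{lem:basic} now gives
\[
-p(L)\leq\hom(L,M/N)\leq\hom(Y,M/N).\qedhere
\]
\end{proof}

\subsection{Rigidity}

The next proposition is the main step. Its proof turns a self-extension into a direction in which the ground state can be increased.

\begin{proposition}
\label{prop:rigid}
If $\bd$ is a rational maximal ground state, then a positive integer multiple of $p(\bd)$ is the weight of a rigid presentation.
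\end{proposition}

\begin{proof}
We may assume that $\bd=\udim N$ for some $N\subseteq M$. Put $p=p(\bd)$. We make three choices.

First, let $N_1,\dots,N_r\subseteq M$ be submodules representing those vertices $\bd'$ of $\Delta(M)$ for which $\phi(\bd,\bd')=0$. Each $N_i$ maximizes $p$, so
\begin{equation}
\label{eqn:face}
f_{M/N_i}(p)=0,\qquad f_{N_i}(p)=p(N_i).
\end{equation}

Second, choose $w_1,\dots,w_s\in\Gamma^*$ such that $\Delta(M/N)$ is cut out by the inequalities $w_j\leq f_{M/N}(w_j)$. After rescaling the $w_j$, Theorem~\ref{thm:Fei} provides presentations $R_j$ of weight $w_j$ that are sharp on $M/N$.

Third, use Theorem~\ref{thm:Fei} again to choose a presentation $U$ of weight $ap$, for some $a\geq1$, that is sharp on all of the modules $N_i$, $M/N_i$, and $C_{R_j}$. By~\eqref{eqn:face},
\begin{equation}
\label{eqn:vanish}
\Hom(C_U,M/N_i)=0,\qquad\Hom(N_i,M_U)=0 .
\end{equation}

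We claim that $U$ is rigid. If not, let $L\neq0$ be the image of a map $C_U\to M_U$. Put $\bd_t=\bd+t\,\udim L$. We show that $\bd_t$ is a ground state for small $t>0$, contradicting maximality.

Since $L\subseteq M_U$, inequality~\eqref{eqn:lower} and Lemma~\ref{lem:compare} give
\[
w_j(L)\leq\hom(C_{R_j},M_U)\leq a\hom(C_{R_j},M/N)=a\,f_{M/N}(w_j)
\]
for every $j$. Hence $\frac1a\udim L\in\Delta(M/N)$. As $\bd+\Delta(M/N)\subseteq\Delta(M)$, we get $\bd_t\in\Delta(M)$ for $0\leq t\leq1/a$.

Now let $\bd'$ be a vertex of $\Delta(M)$. By skew-symmetry,
\[
\phi(\bd_t,\bd')=-p(\bd')(\bd_t-\bd')=\phi(\bd,\bd')-t\,p(\bd')(L).
\]
If $\phi(\bd,\bd')<0$, this is negative for small $t$. Otherwise $\bd'=\udim N_i$ for some~$i$. The module $L$ is a submodule of $M_U$ and a quotient of $C_U$, so~\eqref{eqn:vanish} implies
\[
\Hom(N_i,L)=0,\qquad\Hom(L,M/N_i)=0 .
\]
Lemma~\ref{lem:basic}, applied to $N_i$, gives $p(\bd')(L)\geq0$. Thus $\phi(\bd_t,\bd')\leq0$ in this case too.
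\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence is Lemma~\ref{lem:game}. Let $\bd$ be a rational maximal ground state. By Lemma~\ref{lem:polytope} and Proposition~\ref{prop:rigid}, there is an integer $k_0\geq1$ with the following property: for every positive multiple $k$ of $k_0$, there are a submodule $N\subseteq M^{\oplus k}$ of dimension vector $k\bd$ and a rigid presentation $U$ of weight $k\,p(\bd)$. This gives property~1.

Let $R$ be any presentation. By Lemma~\ref{lem:rigidsharp}, we may apply Lemma~\ref{lem:compare} to $P^{\oplus k}$ with $Y=C_R$. This gives
\begin{equation}
\label{eqn:order}
E(U,R)\leq\hom(C_R,M^{\oplus k}/N).
\end{equation}
The snake lemma for $\Hom(R^0,-)\to\Hom(R^{-1},-)$ yields an exact sequence
\[
0\to\Hom(C_R,N)\to\Hom(C_R,M^{\oplus k})\to\Hom(C_R,M^{\oplus k}/N)\to D\Hom(N,M_R).
\]
By~\eqref{eqn:weight}, the right hand side of~\eqref{eqn:order} is therefore at most $kE(P,R)-\bg_R(N)$. This is property~2.

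For every positive multiple $k_1$ of $k_0$, the Newton polytope of $X_{-k_1\bd}F_M^{k_1}$ contains the origin. By Theorem~\ref{thm:DK}, property~3 holds for some multiple $k$ of $k_1$. It therefore holds for infinitely many multiples of~$k_0$.

Finally, let $U'$ arise from a second ground state $\bd'$. Both $\phi(\bd,\bd')$ and $\phi(\bd',\bd)$ are nonpositive, so both vanish. Thus $N$ maximizes $\bg_{U'}$ among the submodules of $M^{\oplus k}$. By~\eqref{eqn:order} and Lemma~\ref{lem:rigidsharp},
\[
E(U,U')\leq f_{M^{\oplus k}/N}(\bg_{U'})=0.
\]
Symmetrically $E(U',U)=0$, so $U\oplus U'$ is rigid.
\end{proof}

\subsection{An example}
\label{sec:example}

Let $Q$ have $m\geq2$ arrows from 1 to 2, and let $M$ be indecomposable of dimension vector $(1,1)$. Then $M=M_P$ for a presentation of weight $(m-1,-1)$, whose cluster character is
\[
\frac{A_1^m+1+A_2^m}{A_1A_2}.
\]
The polytope $\Delta(M)$ is the triangle $0\leq d_1\leq d_2\leq1$, and $p(\bd)=(m-1-md_2,\,md_1-1)$. This vanishes at $\bd_0=(1/m,1-1/m)$.

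For $m\geq3$, the point $\bd_0$ is interior and is the only ground state. We have $U=0$, and $k$ must be divisible by~$m$. The variety $\Gr_{m\bd_0}(M^{\oplus m})$ parametrizes a line inside a hyperplane in $\mathbb{C}^m$, and has Euler characteristic $m(m-1)$. Thus multiples cannot be avoided in Theorem~\ref{thm:main}.

For $m=2$, every point of the segment from $0$ to $\bd_0$ is a ground state. Only the endpoint $\bd_0$ has rigid weight, so maximality cannot be dropped either.

The edge $d_1=d_2$ of $\Delta(M)$ has outer normal $(1,-1)$. A weight $(a,-b)$ with $a,b>0$ can be rigid only if $a^2+b^2>mab$. For $m\geq3$, rigid weights therefore avoid an open cone around $(1,-1)$. A point just outside the midpoint of this edge is then not separated from $\Delta(M)$ by any rigid weight. This shows that charge zero plays a special role in Theorem~\ref{thm:neutral}.

\section{Neutral framed BPS states}
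\label{sec:neutral}

For a line defect $\ell=(P,\bh)$ and a presentation $R$, put
\[
\lambda_\ell(R)=\bg_R(\bh)+E(P,R).
\]
If $R$ is sharp on $M_P$, this is the maximum of $\bg_R$ on the Newton polytope $\bh+\Delta(M_P)$ of $\mathbb{I}(\ell)$. We apply Theorem~\ref{thm:main} to $R$, over the opposite algebra.

\begin{proposition}
\label{prop:dual}
For every presentation $R$, there exist $k\geq1$ and a rigid presentation $U$ such that $\lambda_\ell(U)\leq k\,\lambda_\ell(R)$ for all line defects $\ell$.
\end{proposition}

\begin{proof}
The algebra $J^{\mathrm{op}}$ is the Jacobian algebra of the opposite quiver with potential, whose skew form is $-\langle\cdot,\cdot\rangle$. Applying $\Hom_J(-,J)$ to a presentation $P$ gives a presentation $P^\vee$ over $J^{\mathrm{op}}$ with
\[
\bg_{P^\vee}=-\bg_P,\qquad C_{P^\vee}=DM_P,\qquad M_{P^\vee}=DC_P .
\]
In particular, $E(R^\vee,P^\vee)=E(P,R)$. Theorem~\ref{thm:main} for $R^\vee$ thus provides $k$, $\bd$, and a rigid $U$ such that
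\[
\bg_U=k\,\bg_R+k\langle\bd,\cdot\rangle,\qquad E(P,U)\leq k\,E(P,R)+k\,\bg_P(\bd)
\]
for every $P$. If $\ell=(P,\bh)$ is a line defect, then $\bg_P(\bd)=\langle\bh,\bd\rangle$. Hence
\[
\lambda_\ell(U)\leq k\,\lambda_\ell(R)+k\langle\bd,\bh\rangle+k\langle\bh,\bd\rangle=k\,\lambda_\ell(R).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neutral}]
The two alternatives clearly exclude each other. Write $\ell_i=(P_i,\bh_i)$, and let $\Delta_i$ be the Newton polytope of $\mathbb{I}(\ell_i)$.

Suppose the convex hull of the $\Delta_i$ contains the origin. Then $0\in\sum_ia_i\Delta_i$ for some nonnegative integers $a_i$, not all zero. Theorem~\ref{thm:DK} gives the first alternative.

Otherwise, some $w\in\Gamma^*$ is negative on every $\Delta_i$. By Theorem~\ref{thm:Fei}, a positive multiple of $w$ is the weight of a presentation $R$ that is sharp on every $M_{P_i}$. Then $\lambda_{\ell_i}(R)<0$ for all $i$. Proposition~\ref{prop:dual} gives a rigid $U$ with $\lambda_{\ell_i}(U)<0$ for all $i$. By Lemma~\ref{lem:rigidsharp}, this is the second alternative.

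Since $\lambda_\ell$ is additive on direct sums, when $r=1$ we may replace $U$ by one of its indecomposable summands.
\end{proof}

\section{Wall-crossing}
\label{sec:wall}

In this section, $W$ is nondegenerate.

\subsection{Mutation of cluster characters}

We work in the cluster algebra of $Q$ with principal coefficients. In any seed, let $b_j$ be the exponent vector of $X_j=\prod_iA_i^{\varepsilon_{ji}}$, where $i$ runs over mutable and frozen vertices. The exchange relation at $k$ has the form $A_kA_k'=\Pi_++\Pi_-$, where $\Pi_\pm$ are monomials and $X_k=\Pi_+/\Pi_-$.

Let $\psi_\pm$ denote the monomial substitution $A_k\mapsto\Pi_\pm/A_k'$, and also the induced linear map on exponents. The \emph{tropical mutation} of an exponent $q$ is
\begin{equation}
\label{eqn:tropical}
q'=\psi_\pm(q),\qquad\text{with the sign chosen so that }\pm q_k\geq0 .
\end{equation}
The mutable part of $q'$ depends only on that of $q$, so this rule also applies to weights.

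We use two standard facts.
\begin{enumerate}
\item In each seed, the lattice of exponents has a skew form $\omega$ with $\omega(m,b_j)=m_j$ for every mutable $j$. Both $\psi_+$ and $\psi_-$ carry $\omega$ to the form $\omega'$ of the mutated seed~\cite[Section~3]{BZ}.
\item Presentations, viewed as decorated representations, can be mutated. If $\tilde\bg$ is an exponent with mutable part $\bg_P$, then
\[
A^{\tilde\bg}F_{M_P}(X)=(A')^{\tilde\bg'}F_{M_{P'}}(X')
\]
for an exponent $\tilde\bg'$ with mutable part $\bg_{P'}$~\cite[Lemma~5.2]{DWZ}; see also~\cite{Plamondon}.
\end{enumerate}

\begin{lemma}
\label{lem:mutation}
Let $f$ be a Laurent polynomial in each of two adjacent clusters. Suppose that $\omega(q,m)\leq c$ for every exponent $m$ of $f$ in the first cluster. Then $\omega'(q',m')\leq c$ for every exponent $m'$ of $f$ in the second. If $c=0$, then the coefficients of $A^q$ and $(A')^{q'}$ in the two expansions agree.
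\end{lemma}

\begin{proof}
Choose the sign as in~\eqref{eqn:tropical}. In the new cluster, the monomial $A^m$ is given by
\[
\psi_\pm\bigl(A^m(1+X_k^{\mp1})^{m_k}\bigr).
\]
Expand in nonnegative powers of $X_k^{\mp1}$ and sum over the terms of $f$. Every exponent in the result has the form $\psi_\pm(m\mp jb_k)$ with $j\geq0$, and
\[
\omega(q,m\mp jb_k)=\omega(q,m)-j|q_k|\leq c.
\]
This proves the first claim.

Now let $c=0$, and suppose $m\mp jb_k=q$ with $j>0$. The left hand side of the last display vanishes, which forces $q_k=0$. The $k$th coordinate of $b_k$ is zero, so $m_k=0$, and the term with index $j$ does not occur in the expansion. Only the term with $m=q$ and $j=0$ contributes to $(A')^{q'}$.
\end{proof}

\subsection{Invariance of ground states}

\begin{proof}[Proof of Theorem~\ref{thm:wall}]
Let $f=A^{\tilde\bg}F_{M_P}(X)$. Its term indexed by a dimension vector $\be$ has exponent $m(\be)=\tilde\bg+\sum_je_jb_j$. These exponents are distinct, the mutable part of $m(\be)$ is $p(\be)$, and
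\[
\omega(m(\bd),m(\be))=\omega(m(\bd),m(\be)-m(\bd))=\phi(\bd,\be).
\]
By Lemma~\ref{lem:polytope}, a nonzero term of $f$ with exponent $q$ comes from a ground state exactly when $\omega(q,m)\leq0$ for all exponents $m$ of $f$. The same description holds in every seed. The theorem follows by applying Lemma~\ref{lem:mutation} with $c=0$ at each mutation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:divisible}]
Write $\ell=(P,\bh)$. The function $\mathbb{I}(\ell)$ equals $A^{\tilde\bg}F_{M_P}(X)$ for $\tilde\bg=\sum_jh_jb_j$, so it is a Laurent polynomial in every cluster.

Suppose no positive power has a nonzero constant term. By Theorem~\ref{thm:neutral}, there is an indecomposable rigid $U$ whose weight is negative on all charges of $\mathbb{I}(\ell)$. Let $q$ be an exponent with mutable part $\bg_U$. Since $\omega(q,\sum_j\gamma_jb_j)=\bg_U(\gamma)$, the hypothesis of Lemma~\ref{lem:mutation} holds with $c=-1$.

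As $U$ is reachable and indecomposable, a sequence of tropical mutations takes $\bg_U$ to a coordinate function $\gamma\mapsto\gamma_k$. By Lemma~\ref{lem:mutation}, every charge of $\mathbb{I}(\ell)$ in the resulting cluster satisfies $\gamma_k\leq-1$.
\end{proof}

\end{document}
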